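\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Aut}{\mathrm{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Openness of the set of generic elements]
{A short proof of the openness of the set of generic elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prasad and Rapinchuk proved that the generic elements of a finitely generated
Zariski-dense subgroup of a semi-simple group over a finitely generated field form an
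open set in the congruence topology, hence in the profinite topology. We give a short
proof that treats all characteristics at once. It does not use Chebotarev's Density
Theorem, Hilbert's Irreducibility Theorem or local fields. Its only analytic input is
the simple pole of the zeta function of a global field.
\end{abstract}

\maketitle

\section{Introduction}

This note is a complement to the paper \cite{PR17} of G.~Prasad and A.S.~Rapinchuk.
These authors constructed generic elements in Zariski-dense subgroups in \cite{PR03},
and applied them to isospectral locally symmetric spaces in \cite{PR09}. The main
theorem of \cite{PR17} says that genericity is an open condition in the congruence
topology, and our purpose is to give a simpler proof of it. First we fix the
terminology, which is that of \cite{PR17}.

\smallskip

Let $G$ be a (connected) semi-simple group over a field $K$ with algebraic closure
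$\overline{K}$, and identify $\sG = \Aut(\overline{K}/K)$ with the absolute Galois
group of $K$. If $T$ is a maximal $K$-torus of $G$, then $\sG$ acts on the characters
of $T$ and preserves the root system $\Phi(G,T)$, so we have a homomorphism
$$
\theta_T \colon \sG \to \Aut(\Phi(G,T)).
$$
A regular semi-simple element $g$ lies in a unique maximal torus
$T_g = Z_G(g)^{\circ}$, which is defined over $K$ if $g \in G(K)$. In that case $g$ is
\emph{$K$-generic} if $\theta_{T_g}(\sG)$ contains the Weyl group $W(G,T_g)$. For a
subgroup $\Gamma \subset G(K)$, we write $\Delta(\Gamma,K)$ for the set of its regular
semi-simple $K$-generic elements.

\smallskip

Choose a $K$-embedding $G \subset \mathrm{GL}_n$. For a subring $R \subset K$ put
$G(R) = G(K) \cap \mathrm{GL}_n(R)$. For a subgroup $\Gamma \subset G(R)$ and an ideal
$\fa \subset R$, let $\Gamma(\fa)$ be the kernel of reduction modulo $\fa$ on
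$\Gamma$. The cosets of the subgroups $\Gamma(\fa)$ with $R/\fa$ \emph{finite} form a
base of the \emph{congruence topology} on $\Gamma$. These subgroups are normal and of
finite index, so they are also open in the profinite topology.

\medskip

\noindent {\bf Theorem 1.} (cf.\ \cite[Theorem 1]{PR17}) {\it Suppose that $K$ is a
finitely generated field of arbitrary characteristic, $G$ a semi-simple $K$-group, $R$
a finitely generated subring of $K$, and $\Gamma$ a subgroup of $G(R)$. Then
$\Delta(\Gamma,K)$ is open in $\Gamma$ for the congruence topology, and hence for the
profinite topology.

More precisely, let $h$ be the number of conjugacy classes in the Weyl group of $G$.
For every $g_0 \in \Delta(\Gamma,K)$ there are maximal ideals $\fm_1, \ldots, \fm_h$
of finite index in $R$, not necessarily distinct, such that
$g_0\,\Gamma(\fm_1 \cap \cdots \cap \fm_h) \subset \Delta(\Gamma,K)$.}

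\medskip

Taking for $R$ the ring generated by the entries of finitely many generators of
$\Gamma$ and of their inverses, one obtains the following.

\medskip

\noindent {\bf Corollary.} {\it With $K$ and $G$ as in the theorem, $\Delta(\Gamma,K)$
is open in the profinite topology of every finitely generated subgroup
$\Gamma \subset G(K)$.}

\medskip

In \cite{PR17} the group $\Gamma$ is assumed to be Zariski-dense, although the proof
given there does not need this either. The second assertion of Theorem 1, that no
higher powers of maximal ideals are required, is a by-product of our argument. The
existence of generic elements (\cite[Theorem 2]{PR17}) is a separate question, which
we do not consider.

From \cite{PR03} and \cite{PR17} we keep the general plan: impose one congruence for
each conjugacy class of the Weyl group, compare tori by means of the conjugation map,
and conclude by Jordan's theorem. In \cite{PR17}, most of the work goes into embedding
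$K$ in a local field so that a prescribed automorphism $\sigma$ becomes a Frobenius
automorphism. This takes Hilbert's Irreducibility Theorem, Chebotarev's Density Theorem
and Hensel's Lemma, and is done first in characteristic zero and then in characteristic
$p$. (Remark 2.2 of that paper indicates another route, through the density theorem for
schemes of finite type over $\Z$.) The local field is needed in order to apply the
Inverse Function Theorem.

Two observations make all of this unnecessary. First, the Inverse Function Theorem can
be replaced by the remark that a certain resolvent polynomial has a simple root modulo
the maximal ideal of a valuation ring (\S\ref{S:Proof}). For this it is enough that
$\sigma$ \emph{preserve} the ring. The ring need not be complete or discrete, and
$\sigma$ need not act as the Frobenius. Second, once valuations of any rank are
allowed, an invariant valuation ring is easy to find (\S\ref{S:Val}). Rather than
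specialize the variables, which is what calls for Hilbert's theorem, we reduce the
constants and apply induction to the residue field.

Over number fields, the fact that the Frobenius class attached to $T_g$ at a suitable
prime $\fp$ depends only on $g$ modulo $\fp$ was proved by Jouve, Kowalski and Zywina
\cite[\S 3]{JKZ}, using reductive group schemes and Hensel's Lemma; see also Lubotzky
and Rosenzweig \cite[\S 2]{LR}. The Claim in \S\ref{S:Proof} is a statement of the same
kind. The classical sources of our other tools are indicated in Remarks \ref{R:Val}
and \ref{R:Res}.

\smallskip

\noindent {\bf Notation.} Varieties are identified with their sets of
$\overline{K}$-points. A \emph{valuation ring} of a field $L$ is a subring that
contains $x$ or $x^{-1}$ for each $x \in L^{\times}$; the ring $L$ itself is allowed.
A \emph{prime} $\fp$ of a global field is a nonarchimedean place, $\Nm\fp$ is the order
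of its residue field, and ``almost all'' means ``all but finitely many.''

\section{A substitute for Chebotarev's Density Theorem}\label{S:Val}

\begin{prop}\label{P:Val}
Let $L$ be a finitely generated field, $\sigma$ an automorphism of $L$ of finite order,
and $S$ a finite subset of $L$. Then $L$ has a valuation ring $\cO$ with finite residue
field such that $S \subset \cO$ and $\sigma(\cO) = \cO$.
\end{prop}

We need two classical lemmas, and we include their short proofs. The zeta function
$\prod_{\fp} (1 - \Nm\fp^{-s})^{-1}$ of a global field converges for $s > 1$ and has a
simple pole at $s = 1$ (see \cite[Ch.\,VII, \S 6]{Weil}). Taking logarithms, we get
\begin{equation}\label{E:zeta}
\sum_{\fp} \Nm\fp^{-s} = \log \frac{1}{s-1} + O(1) \quad \text{as } s \to 1^{+}.
\end{equation}

\begin{lemma}\label{L:Frob}
An automorphism $\sigma$ of finite order of a global field $k$ fixes infinitely many
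primes of $k$.
\end{lemma}

\begin{proof}
The field $k$ is a cyclic extension, say of degree $m$, of the global field
$E = k^{\sigma}$. For $d \mid m$, let $E_d$ be the subextension of degree $d$ over $E$.
Let $\fp$ run through the primes of $E$ unramified in $k$, and let $i(\fp)$ be the
index of the decomposition group of $\fp$ in $\langle \sigma \rangle$. If
$d \mid i(\fp)$, then $E_d$ has $d$ primes above $\fp$, each of norm $\Nm\fp$.
Otherwise the primes of $E_d$ above $\fp$ have norm at least $\Nm\fp^2$, and all such
primes together contribute $O(1)$ to the sum (\ref{E:zeta}) for $E_d$. Hence
$$
\sum_{\fp \,:\, d \mid i(\fp)} \Nm\fp^{-s} = \frac{1}{d} \log \frac{1}{s-1} + O(1).
$$
Multiplying by the M\"obius function $\mu(d)$ and summing over $d \mid m$, we obtain
$$
\sum_{\fp \,:\, i(\fp) = 1} \Nm\fp^{-s}
= \frac{\varphi(m)}{m} \log \frac{1}{s-1} + O(1).
$$
So $i(\fp) = 1$ for infinitely many $\fp$, and the unique prime of $k$ above such a
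$\fp$ is fixed by $\sigma$.
\end{proof}

\begin{lemma}\label{L:Noe}
Let $k$ be a global field, and let $F \in k[t_1, \ldots, t_r, z]$ be monic in $z$ and
irreducible over $\overline{k}$. Then for almost all primes $\fp$ of $k$, the reduction
of $F$ modulo $\fp$ is defined and irreducible.
\end{lemma}

\begin{proof}
In a nontrivial factorization $F_1F_2$ of $F$, or of a reduction of $F$, the factors
have total degree at most $\deg F$ and may be taken monic in $z$, of positive degrees
in $z$. Fix one of the finitely many possible pairs of degrees in $z$, and regard the
remaining coefficients of $F_1$ and $F_2$ as unknowns. Then $F = F_1F_2$ is a system of
polynomial equations $e_1 = \cdots = e_l = 0$ over $k$ with no solution over
$\overline{k}$. By the Nullstellensatz, $\sum c_je_j = 1$ for some polynomials $c_j$
over $k$. For almost all $\fp$ this identity can be reduced modulo $\fp$, and then the
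reduced system has no solution either.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Val}]
We use induction on the Kronecker dimension $\delta(L)$, that is, the transcendence
degree of $L$ over its prime field, increased by $1$ in characteristic zero. If
$\delta(L) = 0$, then $L$ is finite and we take $\cO = L$.

Let $\delta(L) = r + 1 \geqslant 1$. As the prime field is perfect, $L^{\sigma}$ has a
separating transcendence basis over it. So $L^{\sigma}$, and with it $L$, is a finite
separable extension of a field $k_0(t)$, where $k_0$ is $\Q$ or a rational function
field $\F_p(t_0)$, and $t = (t_1, \ldots, t_r)$ is algebraically independent over
$k_0$. The algebraic closure $k$ of $k_0$ in $L$ is a global field, and
$\sigma(k) = k$. Write $L = k(t)(\alpha)$, scaling $\alpha$ so that its monic minimal
polynomial $F$ over $k(t)$ lies in $k[t,z]$. Since $L/k$ is separably generated and $k$
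is algebraically closed in $L$, the ring $L \otimes_k \overline{k}$ is a domain
\cite[Ch.\,VIII, \S 4]{Lang}. It contains
$k[t,\alpha] \otimes_k \overline{k} = \overline{k}[t,z]/(F)$, so $F$ is irreducible
over $\overline{k}$.

Given a prime $\fp$ of $k$, with valuation ring $\mathfrak{o}$, uniformizer $\pi$ and
residue field $\kappa$, set
$$
A = \mathfrak{o}[t]_{(\pi)} \quad \text{and} \quad B = A[\alpha].
$$
Thus $A$ is a discrete valuation ring of $k(t)$ with residue field $\kappa(t)$. Each
element of $k(t)$ lies in $A$ for almost all $\fp$, so $S \subset B$ for almost all
$\fp$. By the two lemmas, we can fix $\fp$ so that $S \subset B$, $\sigma(\fp) = \fp$,
and the reduction $\overline{F} \in \kappa[t,z]$ is defined and irreducible. By Gauss's
Lemma,
$$
L' := B/\pi B = \kappa(t)[z]/(\overline{F})
$$
is a field. As $B$ is finite over $A$, it is noetherian and all its maximal ideals
contain $\pi$. So $B$ is local with maximal ideal $\pi B$, and is therefore a discrete
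valuation ring of $L$. In particular, it is the integral closure of $A$ in $L$. Since
$\sigma$ fixes $\fp$ and each $t_i$, it preserves $A$, and hence also $B$.

The field $L'$ is finitely generated and $\delta(L') = r$. By induction, it has a
valuation ring $\cO'$ with finite residue field that contains the image of $S$ and is
preserved by the automorphism induced by $\sigma$. Let $\cO$ be the preimage of $\cO'$
in $B$; then $S \subset \cO$ and $\sigma(\cO) = \cO$. If $x \in L^{\times}$ is not a
unit of $B$, then $x$ or $x^{-1}$ lies in $\pi B \subset \cO$. If it is a unit, then
$x$ or $x^{-1}$ maps into $\cO'$. So $\cO$ is a valuation ring of $L$, and its residue
field is that of $\cO'$.
\end{proof}

\begin{remark}\label{R:Val}
Proposition \ref{P:Val} is a weak form of \cite[Propositions 2.1 and 4.1]{PR17}. The
point is that this weak form has a direct proof and suffices for Theorem 1. Lemma
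\ref{L:Frob}, with the proof given above, is the cyclic case of the density theorem of
Frobenius \cite{Frob}, and Lemma \ref{L:Noe} is due to Ostrowski and Noether (see
\cite{Noe}). The passage from $\fp$ to $B$ is Deuring's reduction of constants
\cite{Deu}. Composing valuations by induction on the Kronecker dimension is a familiar
device, used for instance in \cite[\S 4]{Dit}.
\end{remark}

\section{Proof of Theorem 1}\label{S:Proof}

Let $U$ be the set of regular semi-simple elements of $G$, which is Zariski-open
\cite[2.14]{St}. Let $T_0$ be a maximal $K$-torus, with normalizer $N$ and Weyl group
$W = N/T_0$. The quotient $G/T_0$ of $G$ by this torus is an affine $K$-variety. For
$g \in U$, the set
$$
Y_g = \{\, xT_0 \in G/T_0 \mid xT_0x^{-1} = T_g \,\}
$$
is a single orbit for the right action of $W$, so it has $|W|$ points. Each
$xT_0 \in Y_g$ gives an isomorphism $w \mapsto xwx^{-1}$ of $W$ onto $W(G,T_g)$. These
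isomorphisms differ by inner automorphisms of $W$, so they all induce the same
bijection on conjugacy classes.

\begin{lemma}\label{L:Res}
For every regular function $f$ on $G/T_0$, the coefficients of the polynomial
$$
P_g(z) = \prod_{y \in Y_g} (z - f(y))
$$
are regular functions of $g \in U$.
\end{lemma}

\begin{proof}
Let $W$ act on the irreducible variety $Z = G/T_0 \times (T_0 \cap U)$ by
$(xT_0, t) \cdot \nu T_0 = (x\nu T_0, \nu^{-1}t\nu)$, and define
$\psi \colon Z \to U$ by $\psi(xT_0,t) = xtx^{-1}$. The fiber over $g \in U$ is the
$W$-orbit $\{(xT_0, x^{-1}gx) \mid xT_0 \in Y_g\}$. Let $\mathfrak{g}$ and
$\mathfrak{t}$ be the Lie algebras of $G$ and $T_0$. After a translation, the
differential of $\psi$ at $(T_0,t)$ is the map
$$
\mathfrak{g}/\mathfrak{t} \oplus \mathfrak{t} \to \mathfrak{g}, \qquad
(\xi,\eta) \mapsto (\mathrm{Ad}\, t^{-1} - 1)\xi + \eta.
$$
It is bijective because no root equals $1$ at $t$, so $\psi$ is separable. Now, a
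separable morphism from an irreducible variety onto a normal variety, whose fibers are
the orbits of an algebraic group action, is a quotient map
\cite[Proposition 6.6]{Bo}. Thus every $W$-invariant regular function on $Z$ comes from
a regular function on $U$. Apply this to the elementary symmetric functions of the
$|W|$ translates of the function $(y,t) \mapsto f(y)$.
\end{proof}

\begin{proof}[Proof of the theorem]
Let $g_0 \in \Delta(\Gamma,K)$, and take $T_0 = T_{g_0}$. The finite set
$Y_{g_0} = N/T_0$ contains the identity coset $y_0$. Since $y_0$ is $K$-rational, the
maximal ideal of $K[G/T_0]$ that it defines differs from those defined by the other
points of $Y_{g_0}$. By the Chinese Remainder Theorem, some $f \in K[G/T_0]$ equals $0$
at $y_0$ and $1$ at these other points. For this $f$ we have
$$
P_{g_0}(z) = z(z-1)^{|W|-1}.
$$
By Lemma \ref{L:Res}, there are polynomials $b, a_0, \ldots, a_{|W|}$ over
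$\overline{K}$ in the matrix entries such that $b(g_0) = 1$ and, for all $g \in G$,
\begin{equation}\label{E:P}
b(g) \neq 0 \quad \Longrightarrow \quad g \in U \ \ \text{and} \ \
P_g(z) = b(g)^{-1} \sum_j a_j(g) z^j.
\end{equation}
Let $S$ consist of the coefficients of these polynomials and a finite set of generators
of $R$. Let $L \subset \overline{K}$ be a finite normal extension of $K$, not
necessarily separable, that contains $S$ and splits $T_0$.

Fix $w \in W$. As $g_0$ is generic, $w = \theta_{T_0}(\sigma)$ for some
$\sigma \in \sG$. Let $\cO$ be the valuation ring that Proposition \ref{P:Val} provides
for $L$, $\sigma|_L$ and $S$. It extends to a valuation ring $\overline{\cO}$ of
$\overline{K}$, and any two extensions are conjugate under $\Aut(\overline{K}/L)$ (see
\cite[\S\S 3.1, 3.2]{EP}). Since $\sigma(\overline{\cO})$ also extends $\cO$, we may
multiply $\sigma$ by an element of $\Aut(\overline{K}/L)$ so as to have
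$$
\sigma(\overline{\cO}) = \overline{\cO} \quad \text{and still} \quad
\theta_{T_0}(\sigma) = w.
$$
Let $\fM$ be the maximal ideal of $\overline{\cO}$, and put $\fm_w = R \cap \fM$. The
ring $R/\fm_w$ embeds in the residue field of $\cO$, so it is a finite field.

\medskip

\noindent {\bf Claim.} {\it If $g \in G(R)$ and $g \equiv g_0 \pmod{\fm_w}$, then
$g \in U$ and $\theta_{T_g}(\sigma) = xwx^{-1}$ for some $xT_0 \in Y_g$.}

\medskip

Since $S \subset \cO$, the elements $b(g)$ and $a_j(g)$ lie in $\cO$ and are congruent
modulo $\fM$ to $1$ and $a_j(g_0)$ respectively. So (\ref{E:P}) shows that $g \in U$,
that the monic polynomial $P_g$ has coefficients in $\cO$, and that
$$
\prod_{y \in Y_g} (z - f(y)) \equiv z(z-1)^{|W|-1} \pmod{\fM}.
$$
The roots $f(y)$ are integral over $\cO$, so they lie in $\overline{\cO}$. By the
congruence, \emph{exactly one} point $y \in Y_g$ satisfies $f(y) \in \fM$. Now $T_0$,
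$T_g$ and $f$ are defined over $K$, so $\sigma(y) \in Y_g$ and
$f(\sigma(y)) = \sigma(f(y)) \in \fM$. Therefore $\sigma(y) = y$. Writing $y = xT_0$,
we have $\sigma(x) \in xT_0$, and hence
$$
\sigma(xtx^{-1}) = x\sigma(t)x^{-1} \quad \text{for all } t \in T_0.
$$
Thus conjugation by $x$ is an isomorphism $T_0 \to T_g$ that commutes with $\sigma$. It
therefore carries $\theta_{T_0}(\sigma) = w$ to $\theta_{T_g}(\sigma)$, which proves
the Claim.

\medskip

Let $w_1, \ldots, w_h$ represent the conjugacy classes of $W$, and put
$\fm_i = \fm_{w_i}$. The ideal $\fa = \fm_1 \cap \cdots \cap \fm_h$ has finite index in
$R$. If $g \in g_0\Gamma(\fa)$, then by the Claim $g$ is regular semi-simple and the
subgroup $H = \theta_{T_g}(\sG) \cap W(G,T_g)$ meets every conjugacy class of
$W(G,T_g)$. We finish with Jordan's count. If $H$ has index $c$, then it has at most
$c$ conjugates, and they cover $W(G,T_g)$, so
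$$
|W| \leqslant 1 + c\,(|H| - 1) = |W| + 1 - c.
$$
Hence $c = 1$, which means that $g \in \Delta(\Gamma,K)$.
\end{proof}

\begin{remark}\label{R:Res}
The polynomial $P_g$ is a Galois resolvent, and it is used here much as resolvents are
used in the classical proof of Dedekind's theorem on the Galois group of a polynomial
reduced modulo a prime. It is built from a function on $G/T_0$ because eigenvalues do
not detect the genericity of every regular semi-simple element. For example, the images
in $\mathrm{PGL}_2(\Q)$ of the matrices
$\left(\begin{smallmatrix} 0 & a \\ 1 & 0 \end{smallmatrix}\right)$, where
$a \in \Q^{\times}$, are regular semi-simple and all conjugate over $\overline{\Q}$,
yet such an element is $\Q$-generic exactly when $a$ is not a square. The proof above
applies to these elements as to any others.
\end{remark}

\end{document}
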